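\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Rnn}{\R_{\geq}}
\newcommand{\Rpos}{\R_{>}}
\newcommand{\XX}{\mathbf X}
\newcommand{\TT}{\mathbf T}
\newcommand{\X}{\mathcal X}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\PW}{\mathfrak R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\RecCone}{RecCone}
\DeclareMathOperator{\GL}{GL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
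\numberwithin{equation}{section}

\begin{document}
\title[Patchworking by collars and cones]{Patchworking in higher codimension by collars and cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rau, Renaudineau and Shaw extended Viro's combinatorial patchworking to arbitrary codimension: near a non-singular tropical limit, a real subvariety of a toric variety is described, together with its embedding, by a polyhedral patchwork. We give a short proof of their theorem in its full generality.

The main step uses one vector field to show that the closure of a positive linear space, if it is transversal to the toric boundary, is a cone over its boundary. The patchwork is also made of cones, so the homeomorphism is obtained by coning one stratum at a time. The proof needs no oriented matroids, no recognition of unknotted balls and no semi-stable reduction.
\end{abstract}
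\maketitle

\tableofcontents

\section{Introduction}

Viro's combinatorial patchworking \cite{Viro} reads off the topology of a real hypersurface in a toric variety from a triangulation and a distribution of signs. Sturmfels \cite{Sturmfels} and Bihan \cite{Bihan} carried the method over to complete intersections. Rau, Renaudineau and Shaw \cite{RRS} then proved a patchworking theorem for all families with a non-singular tropical limit. The purpose of this paper is to give a simpler proof of that theorem.

The setting is as follows, with details in Section~\ref{sec:setup}. A real analytic family $\XX$ of subvarieties of $(\C^*)^n$ over a punctured disc has a tropical limit $X\subset\R^n$. Its real phase structure $\E$ records, for each facet of $X$, the orthants met by the corresponding initial degeneration. Placing a copy of each facet in each of these orthants and taking the closure gives the patchwork $\PW(\overline X,\E)$. It lies in the tropical model $\PW\T\Sigma$ of a real toric variety $\R\Sigma$.

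\begin{thm}[{\cite[Theorem 1.2]{RRS}}]\label{thm:main}
Suppose that the real analytic family $\XX\subset(\C^*)^n\times\D^*$ has a non-singular tropical limit $X$, and let $\E$ be its real phase structure. Let $\Sigma$ be a pointed unimodular fan, and assume that $X$ has a subdivision $\X$ whose recession cones form a fan together with $\Sigma$. Then for all small $t>0$ there is a homeomorphism of pairs
\[
(\R\Sigma,\R\overline{\XX}_t)\;\cong\;(\PW\T\Sigma,\PW(\overline X,\E))
\]
which maps each torus orbit onto the corresponding tropical orbit.
\end{thm}

Here is the plan of the proof. We degenerate $\R\Sigma$ torically, and regard the total space over $t\geq0$ as a manifold with corners $M$ whose boundary is $M_0=\{t=0\}$. The real points of the family form a submanifold $Y\subset M$. The cone over the patchwork is a union of cubes $Z\subset M$. Writing subscripts for level sets of $t$, we construct three homeomorphisms:
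\begin{equation}\label{eq:plan}
(M_t,Y_t)\xrightarrow{\ \text{collar}\ }(M_0,Y_0)\xrightarrow{\ \text{coning}\ }(M_0,Z_0)\xrightarrow{\ \text{rescaling}\ }(M_{1/e},Z_{1/e}).
\end{equation}
The outer pairs are those of Theorem~\ref{thm:main}. The first map follows the flow of a vector field, and the last is a radial projection in each cube.

For the middle map it suffices to know that $Y$ and $Z$ meet the same faces of $M_0$, and that in each of these faces both are cones over their boundaries. For $Z$ this is visible on the cubes. For $Y$ it is Proposition~\ref{prop:cone}, the heart of the paper. Inside a face, $Y$ is an affine subspace of a positive orthant, so it is tangent to the radial vector field of the \emph{linear} coordinates. Near the boundary it is tangent, up to a bounded error, to the radial vector field of the \emph{logarithmic} coordinates. Both fields increase the logarithmic distance from a base point, so they can be glued.

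The idea of comparing the two sides stratum by stratum on the special fibre is that of \cite{RRS}, and so is the use of cubes on the tropical side. The saving comes from never identifying the strata. In \cite[Sections 4.4--4.7]{RRS} the real and the tropical strata are each shown to be unknotted pairs of balls. This uses the correspondence between real phase structures and oriented matroids \cite{RRSmat}, an induction that changes the toric compactification, and an analysis of the blow-ups from projective space to the permutahedral variety. The strata are then assembled by means of regular CW pairs and a bounded cubical subdivision. None of these steps is needed here. We also work with simplicial instead of strongly unimodular subdivisions; the construction of the latter in \cite[Proposition 2.3]{HK} rests on the semi-stable reduction theorem of \cite{KKMS}. Apart from textbook toric geometry, we quote only two algebraic facts, Theorems~\ref{thm:linear} and~\ref{thm:schoen}, on which \cite{RRS} relies as well. All the topology is proved below.

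Our tools have a history. The space $M$ is the positive half of a real-oriented blow-up, and Lemma~\ref{lem:collar} is the collar argument of Rau \cite[Section 4 and Theorem 1.2]{Rau}; see \cite{NO,Arguz} for versions in logarithmic geometry. Obtaining a cone from a flow, and comparing two functions by one vector field transversal to both, are techniques of Milnor \cite{Milnor} and Durfee \cite{Durfee}. Contracting flows were used by Galashin, Karp and Lam \cite{GKL} to show that totally non-negative spaces are balls.

\section{Tropical limits and patchworks}\label{sec:setup}

\subsection{Real and tropical toric varieties}

We write $\TT=(\C^*)^n$, $\Z_2=\Z/2\Z$, $\Rnn=[0,\infty)$ and $\Rpos=(0,\infty)$. All polyhedra and fans are defined over $\QQ$. A pointed fan $\Sigma$ in $\R^n$ defines a toric variety $\C\Sigma$, with real part $\R\Sigma$ and non-negative part $\Rnn\Sigma$. The orbit of a cone $\rho$ has the base point $p_\rho=\lim_{s\to0}s^v$, where $v$ is any lattice vector in the relative interior of $\rho$.

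The tropical toric variety $\T\Sigma$ is the partial compactification of $\R^n$ for which $w\mapsto e^{-w}$ extends to a homeomorphism $\T\Sigma\to\Rnn\Sigma$. The space $\PW\T\Sigma$ is glued from copies of $\T\Sigma$ indexed by $\eps\in\Z_2^n$. The copies $\eps$ and $\eps'$ are identified along the orbit of $\rho$ when $\eps-\eps'$ is the reduction of a lattice vector in the span of $\rho$. This is also how $\R\Sigma$ is glued from its closed orthants \cite[Chapter 11]{GKZ}. We therefore identify $\PW\T\Sigma$ with $\R\Sigma$, orbit by orbit, through $(\eps,w)\mapsto(-1)^\eps e^{-w}$. Our sign convention differs from that of \cite{RRS} by $w\mapsto-w$.

\subsection{Non-singular limits}

A \emph{real analytic family} $\XX$ is a reduced subscheme, of pure dimension $d$, of the $n$-dimensional torus over the field of convergent Laurent series in $t$, defined by equations with real coefficients. We view it as a family of varieties $\XX_t\subset\TT$ over a punctured disc $\D^*$, and we shrink the disc $\D$ whenever convenient.

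For $w\in\QQ^n$, the \emph{initial degeneration} $\init_w\XX\subset\TT$ is the flat limit of $t^{-w}\XX_t$ at $t=0$. The \emph{tropical limit} $X=\Trop(\XX)$ is the closure of the set of $w$ with $\init_w\XX\neq\emptyset$. It is a polyhedral set of pure dimension $d$. It is \emph{non-singular} if $\init_w\XX$ is reduced and irreducible for generic $w\in X$, and if near each of its points $X$ agrees with the support of a matroid fan, up to translation and $\GL_n(\Z)$. We use this hypothesis only through the following result.

\begin{thm}[{\cite[Proposition 4.2]{KP}, \cite[Proposition 7.10 and its proof]{KS}}]\label{thm:linear}
If the tropical limit is non-singular and $w\in X\cap\QQ^n$, then after a monomial change of coordinates on $\TT$ the scheme $\init_w\XX$ is cut out by affine-linear equations. In particular, it is smooth.
\end{thm}

The statement in \cite{KP} concerns varieties. Embedded points of $\init_w\XX$ are excluded by Hironaka's lemma \cite[5.12.8]{EGA}: in a flat family with reduced equidimensional total space, a generically reduced special fibre with smooth reduction is reduced.

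Let $C(X)\subset\R^{n+1}$ be the closed cone over $X\times\{1\}$. Call a pointed fan $\CC$ \emph{adapted} if its support is $\R^n\times\Rnn$, each of its rays is generated by a lattice vector with last coordinate $0$ or $1$, and $C(X)$ is a union of its cones. The last coordinate then defines a proper $\TT$-invariant function $t\colon\C\CC\to\C$. Let $\overline\XX$ be the closure of $\XX$ in $t^{-1}(\D)$. The next result is the basic theorem on sch\"on varieties, due to Tevelev \cite{Tevelev}, Luxton and Qu \cite{LQ}, and Helm and Katz \cite{HK}.

\begin{thm}[{\cite[Propositions 2.6 and 2.7]{KS}, \cite[Section 3]{HK}}]\label{thm:schoen}
Suppose that all initial degenerations of $\XX$ are smooth and that $\CC$ is adapted. Then, for $\D$ small enough:
\begin{enumerate}
\item the action map $\TT\times\overline\XX\to\C\CC$ is a smooth morphism;
\item if $w\in\QQ^n$ and $(w,1)$ lies in the relative interior of $\sigma\in\CC$, then
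\[
\init_w\XX=\{x\in\TT: x\cdot p_\sigma\in\overline\XX\}.
\]
\end{enumerate}
\end{thm}

The references use the subfan supported on $C(X)$. The closure taken there is proper over $\D$, so it equals $\overline\XX$. One may also assume $\XX$ irreducible: in our situation Theorem~\ref{thm:linear} forces distinct components to have disjoint tropical limits, so they can be treated separately. Note that by (1) the fibre $\overline\XX_t$ is the closure of $\XX_t$ for $t\neq0$.

\subsection{The patchwork}

Subdivide $X$ so that $\init_w\XX$ is constant on the relative interior of each facet $P$. The \emph{real phase structure} of $\XX$ assigns to $P$ the set
\[
\E(P)=\{\eps\in\Z_2^n:\init_w\XX\text{ meets }(-1)^\eps\,\Rpos^n\},
\]
where $w$ is a rational point of this relative interior. The \emph{patchwork} $\PW(\overline X,\E)$ is the closure in $\PW\T\Sigma=\R\Sigma$ of the union of the sets $(-1)^\eps e^{-P}$, over all facets $P$ and all $\eps\in\E(P)$. It does not change when the subdivision is refined.

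\section{Collars and cones}\label{sec:topology}

\subsection{Collars}

Let $N$ be a smooth manifold with corners. A chart centred at $p\in N$ has the form $[0,1)^r\times U$, with $U$ an open ball. We call the coordinates $y_1,\dots,y_r$ of the first factor the \emph{boundary coordinates}. Near $p$ they are independent of the chart, up to order and positive smooth factors.

A positive smooth function on the interior of $N$ is \emph{monomial} if near each boundary point it equals $g\,y_1^{c_1}\cdots y_r^{c_r}$, with $g$ smooth and positive up to the boundary and $c_j\in\R$. If all the $c_j$ are always $1$, we extend it by zero to $\partial N$ and call it a \emph{boundary function}. Boundary functions exist: glue the local products $y_1\cdots y_r$ by a partition of unity.

\begin{definition}
A finite family $\Y$ of closed subsets of $N$ is \emph{neat} if every point is the centre of a chart in which each $Y\in\Y$ has the form $[0,1)^r\times Y'$, where $Y'$ is a possibly empty submanifold of $U$. Such charts are called \emph{product charts}.
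\end{definition}

In a product chart the fields $\partial/\partial y_j$ are tangent to every member of $\Y$.

\begin{lemma}\label{lem:collar}
Let $\Y$ be neat, and let $f$ be a boundary function such that $\{f\leq c\}$ is compact for small $c$. Then for small $c>0$ the identity of $\partial N$ extends to a homeomorphism $\partial N\times[0,c]\to\{f\leq c\}$ which turns $f$ into the second projection and each $Y\in\Y$ into $(Y\cap\partial N)\times[0,c]$.
\end{lemma}

\begin{proof}
Glue the fields $\sum_j\partial/\partial y_j$ of the product charts by a partition of unity. The resulting field $\eta$ is tangent to each $Y\in\Y$, and in every chart $\eta(y_j)>0$ where $y_j=0$. Hence
\[
\eta(\log f)=\sum_j\frac{\eta(y_j)}{y_j}+O(1)
\]
tends to $+\infty$ at $\partial N$. Choose $c$ so that $\eta(\log f)\geq1$ on $\{0<f\leq2c\}$. The trajectory starting at a point of $\partial N$ then enters the interior and meets each level $f=s\in[0,c]$ exactly once.

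Conversely, a trajectory followed backwards from a point of $\{f\leq c\}$ reaches $\partial N$. Otherwise it would exist for all time, $f$ would tend to $0$ along it, and it would accumulate at a point of $\partial N$. But near such a point $y_1$ decreases at a rate bounded away from zero, and so it reaches $0$.

Send $(p,s)$ to the point of level $s$ on the trajectory from $p$. This is a bijection, and it is continuous because $f$ increases strictly along trajectories. By compactness it is a homeomorphism. Each $Y\in\Y$ is a union of trajectories.
\end{proof}

\subsection{The linear case}

\begin{definition}
Let $F$ be a compact manifold with corners and $A\subset F$. The pair $(F,A)$ is \emph{conical} if the identity of $\partial F$ extends to a homeomorphism from the cone over $\partial F$ onto $F$ which takes the cone over $A\cap\partial F$ onto $A$. The cone over the empty set is understood to be the apex.
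\end{definition}

If $(F,A)$ and $(F,B)$ are conical, then by coning, every homeomorphism of $\partial F$ taking $A\cap\partial F$ onto $B\cap\partial F$ extends to a homeomorphism of $F$ taking $A$ onto $B$.

\begin{prop}\label{prop:cone}
Let $F$ be a compact manifold with corners whose interior is $\Rpos^k$, and suppose that the coordinates $x_1,\dots,x_k$ are monomial functions on $F$. Let $A\subset F$ be neat and non-empty, with $A\cap\Rpos^k=L\cap\Rpos^k$ for an affine subspace $L\subset\R^k$. Then $(F,A)$ is conical.
\end{prop}

\begin{proof}
Being neat, $A$ meets the interior. After rescaling the $x_i$ we may assume that $\one=(1,\dots,1)\in L$. Put $u=(\log x_1,\dots,\log x_k)$, with Euclidean norm $|u|$, and fix a boundary function $f$. We construct a vector field $\xi$ on $\Rpos^k$, tangent to $A$ and vanishing at $\one$, such that
\begin{equation}\label{eq:field}
\xi(|u|^2)>0\ \text{ away from }\one,\qquad \xi(f)<0\ \text{ near }\partial F.
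\end{equation}

In the interior take $\xi_0=\sum_i(x_i-1)\,\partial/\partial x_i$. It is tangent to $L$, and the first inequality holds because $x_i-1$ and $\log x_i$ have the same sign.

Near $p\in\partial F$ take a product chart and set
\[
\xi_p=\sum_j y_j\log y_j\,\frac{\partial}{\partial y_j}.
\]
This field is tangent to $A$. It satisfies $\xi_p(\log y_j)=\log y_j$, and $\xi_p(g)$ is bounded near $p$ for every function $g$ that is smooth up to the boundary. Hence $\xi_p(\log m)=\log m+O(1)$ for every monomial function $m$. Taking $m=x_i$ and $m=f$ gives
\[
\xi_p(|u|^2)=2|u|^2+O(|u|),\qquad \xi_p(\log f)=\log f+O(1).
\]
At $p$ we have $|u|\to\infty$ and $\log f\to-\infty$. So $\xi_p$ satisfies both inequalities on some neighbourhood of $p$, which we choose to avoid $\one$. Glue $\xi_0$ and the $\xi_p$ by a partition of unity on $F$. The weight of $\xi_0$ vanishes near $\partial F$, so the result $\xi$ satisfies \eqref{eq:field}.

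Now choose $0<c<f(\one)$ so small that Lemma~\ref{lem:collar} applies and $\xi(f)<0$ on $\{0<f\leq c\}$. The set $K=\{f\geq c\}$ is compact, and $\xi$ points out of it along $S=\{f=c\}$. On $K$ the function $|u|^2$ is bounded, and $\xi(|u|^2)$ has a positive lower bound outside any neighbourhood of $\one$. Therefore the backward flow preserves $K$ and contracts it uniformly to $\one$, while the forward trajectory of every point of $K\setminus\{\one\}$ meets $S$ exactly once. The backward flow $S\times[0,\infty]\to K$ thus induces a continuous bijection, hence a homeomorphism, from the cone over $S$ onto $K$. Since $A$ is invariant under the flow and contains $\one$, it corresponds to the cone over $A\cap S$. Attaching the collar $\{f\leq c\}$ of Lemma~\ref{lem:collar} finishes the proof.
\end{proof}

\section{Patchworking near the limit}\label{sec:proof}

From now on $\XX$, $\X$ and $\Sigma$ are as in Theorem~\ref{thm:main}.

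\subsection{Reduction to a simplicial fan}

\begin{lemma}\label{lem:reduction}
To prove Theorem~\ref{thm:main}, we may assume that there is a simplicial adapted fan $\CC$ whose cones in $\R^n\times\{0\}$ are exactly those of $\Sigma$.
\end{lemma}

\begin{proof}
By hypothesis, the closed cones over $P\times\{1\}$ for $P\in\X$, together with the cones $\rho\times\{0\}$ for $\rho\in\RecCone(\X)\cup\Sigma$, form a pointed fan. Extend it to a complete fan \cite[Theorem III.2.8]{Ewald} and cut the result down to $\R^n\times\Rnn$. Then refine it to a unimodular fan without subdividing the cones that are already unimodular \cite[Theorem 11.1.9]{CLS}. The cones in $\R^n\times\{0\}$ now form a unimodular fan $\Sigma'\supset\Sigma$. A homeomorphism for $\Sigma'$ that respects orbits restricts to one for $\Sigma$, so we may replace $\Sigma$ by $\Sigma'$.

Let $m$ be a common multiple of the non-zero last coordinates of the primitive ray generators. Substituting $t^m$ for $t$ reparametrises the positive fibres, and dilates $X$ and the patchwork by $m$. This does not affect the theorem. The image of our fan under $(w,h)\mapsto(mw,h)$ is adapted to the new family.
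\end{proof}

Fix such a fan $\CC$. Index its rays by $J=H\sqcup V$, with primitive generators $(a_j,0)$ for $j\in H$ and $(a_j,1)$ for $j\in V$. We regard cones as subsets of $J$, and call a cone \emph{vertical} if it meets $V$. A \emph{facet cone} is a cone $\tau\subset C(X)$ of dimension $d+1$. By Theorem~\ref{thm:schoen}(2), we may define the patchwork using the slices of the facet cones at height one, and we write $\E(\tau)$ accordingly. For $j\in\tau\cap H$ the element $(-1)^{a_j}\in\TT$ fixes $p_\tau$. So the same result gives
\begin{equation}\label{eq:invariance}
\E(\tau)+a_j=\E(\tau)\qquad\text{for }j\in\tau\cap H.
\end{equation}

\subsection{The degeneration as a manifold with corners}

Take copies $\{\eps\}\times\Rnn\CC$ for $\eps\in\Z_2^n$. Identify $(\eps,p)$ with $(\eps+a_j,p)$ whenever $j\in H$ and $p$ lies on the toric divisor of $j$. Call the resulting space $M$, and let $D_j\subset M$ be the part lying over the divisor of $j\in H$. The function $t$ descends to a proper map $M\to\Rnn$. For $A\subset M$ we write $A_s=A\cap\{t=s\}$. The map
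\[
\beta\colon M\to\R\CC,\qquad\beta(\eps,p)=(-1)^\eps p,
\]
identifies $M_s$ with $\R\Sigma$ for $s>0$, since $\Sigma$ is unimodular. The orbit of a point of $M_s$ is determined by the set of $D_j$ that contain it.

For a maximal cone $\sigma$, the monomial map
\[
\pi_\sigma(y)=\Bigl(\prod_{j\in\sigma}y_j^{a_j},\ \prod_{j\in\sigma\cap V}y_j\Bigr)\in\TT\times\C^*
\]
extends to a morphism $\C^\sigma\to\C\CC$. It sends $y$ to the orbit of the cone $\{j:y_j=0\}$. As $\sigma$ is simplicial, it maps $\Rnn^\sigma$ homeomorphically onto the affine chart of $\sigma$ in $\Rnn\CC$. The vectors $a_j$ with $j\in\sigma\cap H$ are independent modulo $2$. So for each $\eps$ we get a chart
\begin{equation}\label{eq:chart}
\R^{\sigma\cap H}\times\Rnn^{\sigma\cap V}\longrightarrow M,\qquad y\longmapsto\Bigl(\eps+\sum_{y_j<0}a_j,\ \pi_\sigma(|y|)\Bigr),
\end{equation}
where $|y|=(|y_j|)_j$. In this chart $\beta=(-1)^\eps\pi_\sigma$ and $D_j=\{y_j=0\}$. On the overlap with the chart of a cone $\sigma'$, the coordinates $y_k$ with $k\notin\sigma'$ do not vanish. Up to a locally constant sign, each new coordinate $y'_j$ is a product of real powers of these $|y_k|$, multiplied by $y_j$ if $j\in\sigma$. Thus $M$ is a smooth manifold with corners, its boundary is $M_0$, and $t$ is a boundary function.

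For a vertical cone $\sigma$ and $\eps\in\Z_2^n$, the \emph{face} $F(\sigma,\eps)\subset M_0$ is the copy with label $\eps$ of the closure of the orbit of $\sigma$ in $\Rnn\CC$. In the charts \eqref{eq:chart} with this $\eps$, it is given by $y_j=0$ for $j\in\sigma$ and $y_j\geq0$ otherwise. It is a compact manifold with corners, whose boundary is the union of the $F(\tau,\eps)$ with $\tau\supsetneq\sigma$. The interiors of the faces partition $M_0$, and each $D_j\cap M_0$ is a union of faces.

We call $F(\sigma,\eps)$ \emph{occupied} if $\eps\in\E(\tau)$ for some facet cone $\tau\supset\sigma$. By \eqref{eq:invariance}, this depends only on the face and not on its label $\eps$.

\subsection{The classical side}

Let $Y=\beta^{-1}(\overline\XX)$, so that $Y_t=\R\overline\XX_t$ for small $t>0$.

\begin{lemma}\label{lem:neat}
In a neighbourhood of $M_0$, the sets $Y$ and $D_j$, $j\in H$, form a neat family. For each face $F=F(\sigma,\eps)$, the set $Y\cap F$ is neat in $F$, and it has dimension $d+1-\dim\sigma$ if it is non-empty.
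\end{lemma}

\begin{proof}
Work in the chart \eqref{eq:chart} of a maximal cone $\tau$. Put $\pi=(-1)^\eps\pi_\tau$ and $W=\pi^{-1}(\overline\XX)\subset\C^\tau$. The map $\pi_\tau$ restricts to an isogeny onto $\TT$ from the torus
\[
G=\Bigl\{g\in(\C^*)^\tau:\prod_{j\in\tau\cap V}g_j=1\Bigr\},
\]
and $\pi$ is equivariant. Hence the action map $G\times W\to\C^\tau$ is the base change along $\pi$ of the composite $G\times\overline\XX\to\TT\times\overline\XX\to\C\CC$. By Theorems~\ref{thm:linear} and~\ref{thm:schoen}(1), it is smooth. So $W$ is a complex manifold of dimension $d+1$ and is transversal to the $G$-orbits. It is therefore transversal to every coordinate subspace.

Since $W$ is invariant under conjugation, near a point $p\in Y$ it is defined by $n-d$ real equations. By transversality, these equations and the $y_j$ that vanish at $p$ are part of a system of local coordinates. In this system $Y$, the $D_j$ and the faces through $p$ are all given by conditions on separate coordinates, and the assertions follow. Away from $Y$ the charts \eqref{eq:chart} already suffice.
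\end{proof}

\begin{prop}\label{prop:classical}
A face $F$ meets $Y$ if and only if it is occupied. In that case $(F,Y\cap F)$ is conical.
\end{prop}

\begin{proof}
Let $F=F(\sigma,\eps)$, and let $(w,1)$ be a rational point in the relative interior of $\sigma$. The map $x\mapsto(\eps,x\cdot p_\sigma)$ presents the interior $F^\circ$ as the quotient of $\Rpos^n$ by a subgroup, which is a linear subspace in logarithmic coordinates. By Theorem~\ref{thm:schoen}(2), the preimage of $Y$ under this map is
\begin{equation}\label{eq:preimage}
\{x\in\Rpos^n:(-1)^\eps x\in\init_w\XX\}.
\end{equation}
By Theorem~\ref{thm:linear}, in suitable monomial coordinates this set is cut out by affine-linear equations. Every linear subspace has a complementary coordinate subspace. So by setting some of these coordinates equal to $1$, we obtain a slice $\Rpos^k$ that maps diffeomorphically onto $F^\circ$. The remaining coordinates are products of real powers of the $y_j$ in each chart, so they are monomial functions on $F$. In these coordinates $Y\cap F^\circ$ is still cut out by affine-linear equations. If $Y$ meets $F$, then Lemma~\ref{lem:neat} and Proposition~\ref{prop:cone} show that $(F,Y\cap F)$ is conical.

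If $F$ is occupied, with $\tau\supset\sigma$ and $\eps\in\E(\tau)$, then \eqref{eq:preimage} applied to $\tau$ shows that $Y$ meets $F(\tau,\eps)\subset F$. Conversely, suppose that $Y$ meets $F$. Choose $\tau\supset\sigma$ maximal such that $Y$ meets $F(\tau,\eps)$. Then $Y\cap F(\tau,\eps)$ is compact and lies in the interior of this face, where it is an open subset of an affine space. So it is a point, and $\dim\tau=d+1$ by Lemma~\ref{lem:neat}. The set \eqref{eq:preimage} for $\tau$ is non-empty, so $\tau$ is a facet cone and $\eps\in\E(\tau)$.
\end{proof}

\subsection{The tropical side}

For $\sigma\in\CC$ consider the cube
\[
Q_\sigma=\{y\in[0,1]^J:y_j=1\text{ for all }j\notin\sigma\},
\]
and let $Q$ be the union of these cubes. The maps $\pi_\sigma$ agree on the overlaps and identify $Q$ with $\{t\leq1\}\subset\Rnn\CC$. Indeed, on the orbit of a cone $\tau$, the numbers $-\log y_j$ with $j\notin\tau$ are the linear coordinates on the cones of the star of $\tau$. This star is a complete fan if $\tau$ is vertical, and otherwise it covers the half-space $t\leq1$.

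Under this identification $t=\prod_{j\in V}y_j$, and $Q_\sigma$ is the closure of $e^{-\sigma}$. Define
\[
Z=\bigcup_{\tau\text{ facet cone}}\ \bigcup_{\eps\in\E(\tau)}\{\eps\}\times Q_\tau\ \subset M.
\]
The level $t=1/e$ corresponds to height one, so $(M_{1/e},Z_{1/e})=(\PW\T\Sigma,\PW(\overline X,\E))$.

\begin{prop}\label{prop:tropical}
\leavevmode
\begin{enumerate}
\item There is a homeomorphism $(M_0,Z_0)\to(M_{1/e},Z_{1/e})$ that respects each $D_j$.
\item Every face $F$ is a cone over its boundary. It meets $Z$ if and only if it is occupied, and in that case $(F,Z\cap F)$ is conical.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Given $y\in Q$ with $t(y)=0$, replace $y_j$ by $1-\lambda(1-y_j)$ for $j\in V$, and keep the coordinates in $H$. As $\lambda$ runs from $0$ to $1$, the value of $t$ decreases strictly from $1$ to $0$. Stop where $t=1/e$. This defines a continuous bijection between the two compact level sets of $Q$. It preserves every cube and every coordinate in $H$. Applied in each copy of $Q$, it therefore descends to $M$ and respects $Z$ and the $D_j$.

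(2) In the copy of $Q$ with label $\eps$, the face $F=F(\sigma,\eps)$ is given by $y_j=0$ for $j\in\sigma$. It is the union of the cubes $F\cap Q_\tau\cong[0,1]^{\tau\setminus\sigma}$ with $\tau\supset\sigma$, and $\partial F$ is the set where a further coordinate vanishes. These cubes share the vertex at which all $y_j$ with $j\notin\sigma$ equal $1$. The segments from this vertex to $\partial F$ exhibit $F$ as a cone, and each cube as a subcone. By \eqref{eq:invariance}, the set $Z\cap F$ is the union of those cubes for which $\tau$ is a facet cone with $\eps\in\E(\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:reduction} we are in the situation above, and it remains to construct the three maps in \eqref{eq:plan}. Lemmas~\ref{lem:neat} and~\ref{lem:collar}, with $f=t$, give the first map for all small $t>0$. Proposition~\ref{prop:tropical}(1) gives the third.

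The second is a homeomorphism $h$ of $M_0$ which maps each face onto itself and $Y_0$ onto $Z_0$. We build it by induction on the dimension of the faces. Let $F$ be a face, and suppose that $h$ is already defined on $\partial F$, which is empty if $F$ is a point. We apply Propositions~\ref{prop:classical} and~\ref{prop:tropical}(2). If $F$ is occupied, then $(F,Y\cap F)$ and $(F,Z\cap F)$ are both conical, and coning extends $h$ over $F$ so that $Y\cap F$ goes onto $Z\cap F$. If $F$ is not occupied, then it misses both $Y$ and $Z$, and we extend $h$ using any cone structure on $F$.

All three maps respect every $D_j$, so their composite respects the torus orbits.
\end{proof}

\end{document}
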